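# Slow spread of quantum correlations in disordered systems with power-law interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong disorder obstructs the propagation of quantum information. McDonough, Lemm and Lucas showed that, for exponentially decaying interactions of strength $\epsilon$, a random field makes the Lieb-Robinson velocity smaller than every power of $\epsilon$. They left power-law interactions open. We treat this case in every dimension $d$. For couplings bounded by $\epsilon r^{-\alpha}$ with $\alpha>2d+1$, we prove that almost surely, and in every state, the light cone is linear with velocity at most $\epsilon^{\theta-o(1)}$, for an explicit $\theta>1$. When $\alpha\ge 3d+\frac43$ the exponent is $\theta=1+\frac{\alpha-1}{2d}$, and we prove that it is optimal by building a ballistic channel out of resonant pairs of spins. Non-perturbative slowness therefore needs only that interactions decay faster than every power, and no fixed power law guarantees it.

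## 1. Introduction

A strong random potential suppresses transport. For one particle this is Anderson localization [2,3]. For interacting spins in more than one dimension, complete localization is not expected to survive [4], so one asks instead how fast information can move. Lieb-Robinson bounds [5] answer this question for all initial states at once.

McDonough, Lemm and Lucas [1] studied Hamiltonians $H_0+\epsilon V$ in which $H_0$ is classical and non-resonant, and terms of range $r$ have strength $\epsilon^r$. For Gaussian random fields they obtained the velocity bound
$$v\lesssim \exp\!\big[-c\log^{1+1/d}(1/\epsilon)\big].\tag{1}$$
Related results on slow dynamics are known for random [6,7] and quasiperiodic [8] chains. All of these works require finite range or exponential tails.

In many experimental systems, couplings decay as $r^{-\alpha}$. The light cone is then linear for $\alpha>2d+1$ [9–11]. For on-site $H_0$, these results give $v=O(\epsilon)$ whatever the fields are. Bounds that exploit commuting terms [12,13] also make no use of disorder. There is an extensive heuristic theory of resonances in disordered long-range systems [14–16], but we know of no theorem in which random fields improve on $v=O(\epsilon)$. The extension of (1) to power laws is posed as an open problem in [1].

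We prove that for every $\alpha>2d+1$,
$$v\le\epsilon^{\theta-o(1)},\qquad \theta=1+\min\left\{\frac{\alpha-1}{2d},\ \frac{\alpha(\alpha-2d-1)}{d(\alpha-d)}\right\}.\tag{2}$$
The first entry is the minimum exactly when
$$\alpha\ge\alpha_0:=\tfrac12\Big(3d+1+\sqrt{(3d+1)^2+4d}\Big),$$
and $\alpha_0<3d+\frac43$. In this range we also prove a matching lower bound on the worst-case velocity.

The proof uses several established tools. As in [1], we combine Lieb-Robinson bounds with a Schrieffer-Wolff transformation [17], although we keep the resonant terms in the normal form, as in [18]. We add long-range terms one scale at a time, following [10,11,19], and control rare regions by multiscale analysis [3,20]. The main new ingredient is an induction in two parameters, the range of the couplings and the set of spins allowed to flip. It exploits the sparsity of resonances at both ends of every long bond.

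## 2. Motivation

This section is heuristic and is not used in the proofs.

A spin in a field of order one is essentially frozen. Two spins with $|h_x-h_y|\le\epsilon$ can exchange an excitation, because $V$ may contain a local term that cancels the mismatch. A cube of side $R$ contains about $R^{2d}$ pairs, so it typically contains a resonant pair once
$$R\sim\epsilon^{-1/2d}.$$
Such a pair flips at the rate $\epsilon R^{-\alpha}$. A $ZZ$ coupling lets it influence the pair in the next cube at the same rate. This suggests
$$v\sim\epsilon R^{1-\alpha}=\epsilon^{1+\frac{\alpha-1}{2d}}.$$
The mechanism is Burin's network of resonant pairs [14], with the resonance window widened from the pair coupling to $\epsilon$.

The difficulty is to show that nothing is faster. The total coupling between neighboring cubes is $\epsilon R^{2d-\alpha}$, which exceeds the rate above by a factor $1/\epsilon$. Its diagonal part survives every order of perturbation theory. It is harmless only because almost all spins in both cubes are frozen, and the frozen set shrinks as time passes.

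## 3. Main results

We place qubits on $\mathbb Z^d$, write $|x|$ for the maximum norm, and set $Q_r(z)=\{x:|x-z|\le r\}$ and $Q_r=Q_r(0)$. The Hamiltonian is
$$H=H_0+\epsilon V,\qquad H_0=\sum_x h_xZ_x+\sum_I J_IZ_I,\qquad V=\sum_S V_S .$$
The fields $h_x$ are independent and identically distributed with a bounded density. Each $Z_I$ is a product of Pauli $Z$ operators. The couplings $J_I$ are deterministic, bounded, and zero unless $\operatorname{diam}I\le r_0$. They need not be small. On a finite set $\Lambda$ we keep the terms contained in $\Lambda$, and we write $A(t)=A^H(t)=e^{iHt}Ae^{-iHt}$.

**Definition 3.1.** The tree weight of a finite set $S$ is
$$w(S)=\min_{\text{spanning trees of }S}\ \prod_{\text{edges }\{x,y\}}|x-y|,\qquad w(\{x\})=1.$$
Fix $q\ge2$ and $g\ge1$. We call $V$, and also $H$, *admissible* if each $V_S$ is Hermitian, is supported on $S$, vanishes for $|S|>q$, and obeys $\|V_S\|\le g\,w(S)^{-\alpha}$.

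For $q=2$ this is the usual power law. Every bounded finite-range interaction is admissible for suitable $q$ and $g$.

To measure propagation, let
$$\mathcal C_H(r,t)=\sup\|[A(s),B]\|.$$
The supremum runs over finite $\Lambda$, times $|s|\le t$, and operators of norm at most one, with $A$ supported in $Q_r$ and $B$ supported outside $Q_{2r}$. The Lieb-Robinson velocity is
$$v(H)=\inf\{v>0:\ \mathcal C_H(r,r/v)\to0\text{ as }r\to\infty\}.$$

**Theorem 3.2 (Upper bound).** Let $\alpha>2d+1$ and $0<\eta<\min(1,\alpha-2d-1)$, and let $\theta$ be as in (2). There are $\epsilon_0,C_0>0$ with the following property. If $\epsilon<\epsilon_0$ and $r_1\ge\epsilon^{-C_0}$, then with probability at least $1-r_1^{-d}$,
$$\mathcal C_H\big(r,\ r/\epsilon^{\theta-\eta}\big)\le r^{-(\alpha-2d-1)+\eta}$$
for all $r\ge r_1$ and all admissible $V$ simultaneously. In particular, almost surely $v(H)\le\epsilon^{\theta-\eta}$ for every admissible $V$.

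**Theorem 3.3 (Lower bound).** Let $\alpha>2d+1$ and $J_I=0$. There is $c>0$ such that, for all small $\epsilon$, almost surely some admissible, time-independent, two-body $V$ has
$$v(H)\ge c\,\epsilon^{1+\frac{\alpha-1}{2d}}.$$

The interaction in Theorem 3.3 depends on the fields. This is the appropriate test of Theorem 3.2, which, like the deterministic theorem of [1], holds for all perturbations once the fields are fixed.

The upper bound has three steps. First, in a cube whose side is a large power of $1/\epsilon$, we rotate away all non-resonant terms. Second, we rebuild the remaining Hamiltonian by alternating two operations. One adds slower spin flips, which are weak because few of them are resonant. The other adds longer couplings, which are weak once the frozen spins have been replaced by numbers. Third, we pass from this cube to the infinite lattice, losing only a constant factor in the velocity.

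## 4. Implications

Together the two theorems determine the exponent of the worst-case velocity.

**Corollary 4.1.** Let $\alpha\ge\alpha_0$, $J_I=0$ and $\eta>0$. For small $\epsilon$, almost surely
$$c\,\epsilon^{1+\frac{\alpha-1}{2d}}\ \le\ \sup_{V\text{ admissible}}v(H)\ \le\ \epsilon^{1+\frac{\alpha-1}{2d}-\eta}.$$

For van der Waals decay ($\alpha=6$) on a chain, the worst-case velocity is $\epsilon^{7/2+o(1)}$, compared with the earlier bound $O(\epsilon)$. In the plane, $\alpha=6$ lies below $\alpha_0$, and the theorems place it between $c\epsilon^{9/4}$ and $\epsilon^{7/4-o(1)}$.

Since $\theta\to\infty$ as $\alpha\to\infty$, we also obtain the non-perturbative slowness of [1] under a much weaker decay hypothesis.

**Corollary 4.2.** Suppose that $V$ is admissible for every $\alpha$, with $g$ depending on $\alpha$. For every $N$ and all sufficiently small $\epsilon$, almost surely $v(H)\le\epsilon^N$.

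This includes stretched-exponential couplings and couplings such as $e^{-\log^2r}$. Remark D.3 shows that the many-body perturbations of [1] are covered as well. By Theorem 3.3, "every $\alpha$" cannot be replaced by any single value of $\alpha$. For the exponential tails of [1], the corollary is qualitative and does not improve the explicit rate (1).

## 5. Outlook

We have not determined the sharp exponent for $2d+1<\alpha<\alpha_0$. Our argument treats each spin as either frozen or free, and a finer treatment of slowly flipping spins may lower the threshold. We also do not know whether a fixed interaction, independent of the fields, attains the lower bound.

The dynamical estimate, Proposition C.2, is deterministic and applies to any potential that satisfies the counting condition of Definition C.1. It would be interesting to study this condition for incommensurate potentials.

## Appendix A. Mathematical preliminaries

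Constants $C,c$ may depend on the fixed parameters, but not on $\epsilon$, $\Lambda$, $V$ or the realization of the fields. Regions used as supports are intersected with $\Lambda$. We write $X^{+L}$ for the $L$-neighborhood of $X$, and $P_x,P'_x$ for arbitrary Pauli operators at $x$.

### A.1 Tree weights

**Lemma A.1.** Fix $n$, and consider only sets with at most $n$ elements.

(a) If $S\cap S'\ne\emptyset$, then $w(S\cup S')\le w(S)w(S')$.

(b) For $u\ge1$, at most $Cu^d\log^n(2u)$ sets $S\ni x$ have $w(S)\le u$.

(c) For $F\neq\emptyset$, $\ \sum_{S\supseteq F}w(S)^{-\alpha}\le Cw(F)^{-\alpha}$.

*Proof.* (a) The union of two optimal trees is connected, and every edge has length at least one.

(b) There are boundedly many abstract rooted trees. Prescribe dyadic edge lengths $2^{j_e}\le|e|<2^{j_e+1}$ with $\sum_e j_e\le\log_2u$. There are at most $C\log^n(2u)$ prescriptions, and each allows at most $Cu^d$ embeddings with the root at $x$.

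(c) Let $y\notin F$, take an optimal tree on $F\cup\{y\}$, and let $x$ be the tree neighbor closest to $y$. Delete $y$ and attach its other neighbors to $x$. Each modified edge at most doubles in length. Hence
$$w(F\cup\{y\})\ge2^{-n}\,w(F)\operatorname{dist}(y,F).$$
Since $\alpha>d$, summing over $y$ gives $\sum_y w(F\cup\{y\})^{-\alpha}\le Cw(F)^{-\alpha}$. Repeat this at most $n$ times. ∎

For an interaction $\Phi=\sum_S\Phi_S$ with $|S|$ bounded, put $\|\Phi\|_w=\sup_Sw(S)^\alpha\|\Phi_S\|$. We assign a commutator $[\Phi_S,\Psi_{S'}]$ to the set $S\cup S'$. Part (a) gives
$$\|[\Phi,\Psi]\|_w\le C\|\Phi\|_w\|\Psi\|_w.\tag{A.1}$$
Part (c), with $F=\{x\}$ and $F=\{x,y\}$, gives
$$\sum_{S\ni x,\ \operatorname{diam}S\ge\ell}\|\Phi_S\|\le C\|\Phi\|_w(1+\ell)^{d-\alpha}\qquad(\ell\ge0).\tag{A.2}$$

### A.2 Operator locality

Let $D_X(O)=\max_U\|[O,U]\|$, where $U$ runs over Pauli strings outside $X$. This is a seminorm, it decreases as $X$ grows, and $D_X(O)\le2\|O\|$. Let $\mathbb E_XO$ be the average of $UOU^\dagger$ over the same strings [21]. It is supported in $X$ and has norm at most $\|O\|$. For $B$ supported outside $X$,
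$$\|O-\mathbb E_XO\|\le D_X(O)\le\sum_{y\notin X}\max_P\|[O,P_y]\|,\qquad \|[O,B]\|\le2D_X(O)\|B\|.\tag{A.3}$$
If $A$ is supported in $X$, applying (A.3) to $\|[A(s),U]\|=\|[A,U(-s)]\|$ gives, for any $Y$,
$$D_Y(A(s))\le2\|A\|\sum_{x\in X}\max_P D_Y(P_x(s)).\tag{A.4}$$

**Lemma A.2 (Concatenation).** Let $A$ be supported in $X$. Suppose that $D_{Q_L(x)}(P_x(s))\le\chi$ for all $|s|\le\tau$ and $x\in X^{+(N-1)L}$. Then
$$D_{X^{+NL}}(A(t))\le4N|X^{+NL}|\,\chi\|A\|\qquad(|t|\le N\tau).$$

*Proof.* Evolve in $N$ equal steps, and apply $\mathbb E_{X^{+iL}}$ after step $i$. By (A.3) and (A.4), each projection changes the operator by at most $2|X^{+NL}|\chi\|A\|$. ∎

### A.3 Adding a weak perturbation

The next lemma plays the role of the scale-adding lemmas in [11,19].

**Lemma A.3.** Let $H=H'+W$, where $W=\sum_SW_S$ is Hermitian and its terms have diameter at most $\ell$. Let $m\in\mathbb N$ and $\bar v,b\ge0$ satisfy $\bar v\tau+m(b+\ell)\le L$. Assume:

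(i) $4\tau\sum_{S\cap Q_L(z)\ne\emptyset}\|W_S\|\le1$.

(ii) If $|s|\le\tau$, $A$ is supported in $Q_\rho(z)$, and $\rho'=\rho+\bar v|s|+b\le L$, then $D_{Q_{\rho'}(z)}(A^{H'}(s))\le\chi\|A\|$.

Then, for $|t|\le\tau$,
$$D_{Q_L(z)}(P_z^H(t))\le2^{1-m}+2\chi(1+4\tau\|W\|).$$

*Proof.* We take $t\ge0$; negative times are identical. Let $F_j$ be the supremum of $D_{Q_L(z)}(A^H(t))$ over $t\le\tau$ and over $A$ of norm at most one supported in $Q_\rho(z)$, subject to $\rho+\bar vt+j(b+\ell)\le L$. Then $F_0\le2$. For $j\ge1$ use Duhamel's identity
$$A^H(t)=A^{H'}(t)+i\int_0^t\big[W,A^{H'}(s)\big]^H(t-s)\,ds .$$
The first term contributes at most $\chi$. In the integral, replace $A^{H'}(s)$ by its projection $A'$ onto $Q_{\rho+\bar vs+b}(z)$. This costs at most $4\tau\|W\|\chi$.

The operator $[W,A']$ is supported in $Q_{\rho+\bar vs+b+\ell}(z)$, and by (i) its norm is at most $1/(2\tau)$. Its radius and the remaining time $t-s$ satisfy the constraint that defines $F_{j-1}$. Therefore
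$$F_j\le\chi(1+4\tau\|W\|)+\tfrac12F_{j-1}.$$
Iterate $m$ times. ∎

## Appendix B. Local Schrieffer-Wolff transformation

A *pattern* is a finitely supported vector $\nu\in\{0,\pm1\}^{\mathbb Z^d}$. For $\nu\ne0$, put $w(\nu)=w(\operatorname{supp}\nu)$. An operator has pattern $\nu$ if its matrix elements $\langle\sigma'|O|\sigma\rangle$ in the $Z$ basis vanish unless $\sigma'-\sigma=2\nu$.

An operator $O$ on $S$ splits into components $O_\nu$ with $\operatorname{supp}\nu\subseteq S$. Each component is a Fourier coefficient with respect to on-site $Z$ rotations, so $\|O_\nu\|\le\|O\|$.

A transition with pattern $\nu$ changes the energy of $H_0$ by $2(\nu\cdot h+E)$, where
$$E\in\mathcal E_\nu:=\Big\{\sum_{I\cap\operatorname{supp}\nu\ne\emptyset}c_IJ_I\ :\ c_I\in\{0,\pm1\}\Big\}.$$
This holds in every volume. The set $\mathcal E_\nu$ is deterministic, and its size is bounded in terms of $|\operatorname{supp}\nu|$. Given $\delta>0$, we call $\nu\neq0$ *resonant* if $|\nu\cdot h+E|\le\delta$ for some $E\in\mathcal E_\nu$. This property is symmetric under $\nu\to-\nu$.

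**Proposition B.1.** For every $p\in\mathbb N$ there is $n\in\mathbb N$ with the following property. Let $\mu\ge1$ and $\delta=\mu\epsilon$. Let $H$ be admissible on $\Lambda$, with terms of diameter at most $\ell$, where $\ell\ge\max(1,r_0)$. There are an anti-Hermitian $T$ and a Hamiltonian $K=H_0+\sum_{S,\nu}K_{S,\nu}$ such that:

(i) $K_{S,\nu}=K_{S,-\nu}^\dagger$ is supported on $S$ and has pattern $\nu$, which is zero or resonant. Moreover $|S|\le n$, $\operatorname{diam}S\le n\ell$ and $\|K_{S,\nu}\|\le C\epsilon\,w(S)^{-\alpha}$.

(ii) $\|e^THe^{-T}-K\|\le C|\Lambda|\mu^{-p}$.

(iii) $e^TP_xe^{-T}$ is within $C\mu^{-p}$ of an operator supported in $Q_{n\ell}(x)$.

*Proof.* For $\nu$ nonzero and non-resonant, define $\mathcal LO_\nu$ by dividing each matrix element of $O_\nu$ by the corresponding change of $H_0$. This multiplies $O_\nu$ by a diagonal operator of norm at most $1/(2\delta)$, supported within $r_0$ of $\operatorname{supp}\nu$. Thus
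$$[H_0,\mathcal LO_\nu]=O_\nu,\qquad (\mathcal LO_\nu)^\dagger=-\mathcal L(O_\nu^\dagger).$$
We assign the result to $S^{+r_0}$. Since $w(S^{+r_0})\le Cw(S)$, and boundedly many sets $S$ have the same enlargement, $\mathcal L$ increases $\|\cdot\|_w$ by at most a factor $C/\delta$.

Write $T=T_1+\dots+T_p$, and assign order $j$ to $T_j$ and order one to $\epsilon V$. The part of order $j$ in $\sum_m\operatorname{ad}_T^mH/m!$ is $[T_j,H_0]+Y_j$. Here $Y_1=\epsilon V$. For $j>1$, $Y_j$ is a finite combination of nested commutators of $T_1,\dots,T_{j-1}$ with $\epsilon V$ or with $[T_i,H_0]$, $i<j$.

Let $Y_j^{\rm nr}$ be the part of $Y_j$ with nonzero, non-resonant patterns, and set $T_j=\mathcal LY_j^{\rm nr}$. Then $[T_j,H_0]=-Y_j^{\rm nr}$. By (A.1) and induction,
$$\|Y_j\|_w\le C\epsilon\mu^{1-j},\qquad\|T_j\|_w\le C\mu^{-j}.$$
All supports have bounded size and diameter at most $C\ell$. So $K=H_0+\sum_{j\le p}(Y_j-Y_j^{\rm nr})$ satisfies (i).

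Since $e^{sT}$ is unitary, Taylor's formula gives
$$\Big\|e^TOe^{-T}-\sum_{m\le p}\frac{\operatorname{ad}_T^mO}{m!}\Big\|\le\|\operatorname{ad}_T^{p+1}O\|.$$
For $O=H$, both $\operatorname{ad}_T^{p+1}H$ and the terms of order greater than $p$ in the sum are interactions with $\|\cdot\|_w\le C\epsilon\mu^{-p}$. Now (A.2) gives (ii). For $O=P_x$, every term is assigned to a set containing $x$, and (A.2) gives (iii). ∎

## Appendix C. Lieb-Robinson bounds for sparsely resonant models

### C.1 The non-resonance condition

Fix $\eta$ as in Theorem 3.2, and take $\epsilon$ sufficiently small throughout. Set
$$a=\frac{\eta}{5\alpha},\qquad \mu=\epsilon^{-\frac{\eta}{4\alpha+12}},\qquad \delta=\mu\epsilon,\qquad v_0=\mu^{4\alpha+11}\epsilon^\theta,\qquad \beta=32(d+1)+2\alpha,$$
and
$$L_0=\epsilon^{-\theta/a},\qquad L_{k+1}=L_k^{1+a},\qquad \ell_k=L_k^{1-2a},\qquad \chi_k=L_k^{-2^k\beta}.$$
Then $a<1/15$, $\ L_0^{-a}\le v_0\le1$, $\ 4v_0\le\epsilon^{\theta-\eta}$, and
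$$(1-2a)(\alpha-d)>(1+a)(d+1)+a.\tag{C.1}$$
Choose $p$ with $\mu^{-p}\le L_0^{-\beta-3d-5}$. It depends only on $d,\alpha,\eta$. Let $n$ be given by Proposition B.1. From now on, patterns have at most $n$ nonzero entries.

**Definition C.1.** A site $z$ is *0-good* if the following holds for all $x\in Q_{L_0}(z)$ and $L,u\ge1$. Among the resonant patterns supported in $Q_{L_0}(z)$, at most
$$\mu^3\,(1+\epsilon L^du^d)\tag{C.2}$$
have $w(\nu)\le u$ and support meeting $Q_L(x)$.

A site $z$ is *$(k+1)$-good* if any two $k$-bad sites in $Q_{L_{k+1}}(z)$ are within distance $4L_k$ of each other. Here *bad* means not good.

**Proposition C.2.** There are $v_k\in[v_0,2v_0]$ such that the following holds. Let $z$ be $k$-good, and let $H$ be an admissible Hamiltonian on a finite set. Suppose that the terms of $H$ meeting $Q_{L_k}(z)$ have diameter at most $\ell_k$. Then
$$D_{Q_{L_k}(z)}(P_z(s))\le\chi_k\qquad\text{for }|s|\le\tau_k:=L_k/v_k.$$

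### C.2 Proof of Proposition C.2 for $k=0$

Let $z$ be 0-good, $Q=Q_{L_0}(z)$, $R=\epsilon^{-1/2d}$ and $v=v_0/\mu$. We write $O(\epsilon^\infty)$ for a quantity smaller than every power of $\epsilon$, and "polylog" for a fixed power of $\log(1/\epsilon)$.

Let $\mathcal K(u,\ell)$ be the class of Hamiltonians on subsets of $Q$ of the form
$$K=K_0+\sum_{S,\nu}K_{S,\nu}.$$
Here $K_0$ is any sum of diagonal terms of diameter at most $r_0$. The terms $K_{S,\nu}$ are as in Proposition B.1(i), except that we require $\operatorname{diam}S\le\ell$, and $w(\nu)\le u$ when $\nu\ne0$.

The class has the *cone* $(\tau,L)$ if, for every value of the constant $C$ in the norm bound,
$$\|[P_x(s),P_y']\|=O(\epsilon^\infty)\qquad(|s|\le\tau,\ |x-y|>L)$$
uniformly over the class. The volume of $Q$ is a power of $1/\epsilon$. So by (A.3) and Lemma A.2, the cone $(\tau,L)$ implies the cone $(N\tau,NL)$ for any $N$ bounded by a power of $1/\epsilon$.

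We call $(u,\ell)$ *slow* if $\mathcal K(u,\ell)$ has the cone $(\hat\ell/v,\ \hat\ell\,\mathrm{polylog})$, where $\hat\ell=\max(\ell,R)$.

**Freezing.** Let $K\in\mathcal K(u,\ell)$, and fix $x,y$. Define the active set $\mathcal A$ as the union of $\{x,y\}$ and the supports of all resonant patterns in $Q$ with $w(\nu)\le u$.

The $Z$ operators outside $\mathcal A$ commute with $K$, $P_x$ and $P'_y$. Hence $\|[P_x(s),P'_y]\|$ is the maximum of the same quantity over their joint eigenspaces. On the eigenspace labeled by $\sigma$, the Hamiltonian is a constant plus an operator $K^\sigma$ on $\mathcal A$, with terms
$$K^\sigma_{F,\nu}=\sum_{S:\,S\cap\mathcal A=F}\langle\sigma|K_{S,\nu}|\sigma\rangle .$$
By Lemma A.1(c), $K^\sigma\in\mathcal K(u,\ell)$, with a larger constant. By (C.2),
$$|\mathcal A\cap Q_L(x)|\le2+n\mu^3(1+\epsilon L^du^d).\tag{C.3}$$

The costs of adding longer couplings and slower flips are measured by
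$$\Gamma_1(u,\ell)=\epsilon\,\ell^{2d+1-\alpha}\min(1,\epsilon u^d)^2,\qquad \Gamma_2(u,\ell)=\epsilon^2\ell^{d+1}u^{d-\alpha}.$$

**Lemma C.3.** Let $R\le u\le u'\le\mu^4u$, $\ \ell\le\ell'\le\mu^4\ell$, and $R\le\ell'\le L_0$.

(a) $(R,R\mu^{-4})$ is slow.

(b) If $(u,\ell)$ is slow and $\Gamma_1(u,\ell')\le\epsilon^\theta$, then $(u,\ell')$ is slow.

(c) If $(u,\ell')$ is slow and $\Gamma_2(u',\ell')\le\epsilon^\theta$, then $(u',\ell')$ is slow.

*Proof.* (a) Freeze, and join two active sites if their distance is at most $R\mu^{-4}$. This distance exceeds $r_0$, so every term of $K^\sigma$ lies in one connected component. By (C.3), $Q_R(x)$ contains fewer than $\mu^4$ active sites, so the component of $x$ cannot leave $Q_R(x)$. The commutator therefore vanishes at all times when $|x-y|>R$.

In (b) and (c), the class assumed to be slow has a cone $(\tau,b)$ with $\tau=\ell'/v$ and $b=\ell'\,\mathrm{polylog}$. We apply Lemma A.3 around $x$ with
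$$\bar v=0,\qquad m=\lceil\log^2(1/\epsilon)\rceil,\qquad L=m(b+\ell')=\ell'\,\mathrm{polylog}.$$
Hypothesis (ii) holds with $\chi=O(\epsilon^\infty)$, and $\tau\|W\|$ is at most a power of $1/\epsilon$. So the conclusion is $O(\epsilon^\infty)$, and it remains to choose $W$ and check hypothesis (i). Note that $\epsilon L^du^d\ge1$.

(b) Take $K\in\mathcal K(u,\ell')$ and freeze. Let $W$ consist of the terms of $K^\sigma$ with diameter greater than $\ell$, so that $K^\sigma-W\in\mathcal K(u,\ell)$. Each term of $W$ meeting $Q_L(x)$ contains two sites of $\mathcal A\cap Q_{2L}(x)$ at distance greater than $\ell$. By (C.3) and the trivial volume bound,
$$|\mathcal A\cap Q_{2L}(x)|\le\mu^4\,\ell'^{\,d}\min(1,\epsilon u^d).$$
Applying Lemma A.1(c) to each pair of sites gives
$$\tau\sum_{F\cap Q_L(x)\neq\emptyset}\|W_F\|\le C\tau\epsilon\,\ell^{-\alpha}|\mathcal A\cap Q_{2L}(x)|^2\le\frac{C\mu^{4\alpha+8}}{v}\,\Gamma_1(u,\ell')\le C\mu^{-2}.$$

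(c) Take $K\in\mathcal K(u',\ell')$, and let $W$ consist of the terms with $u<w(\nu)\le u'$. If such a term meets $Q_L(x)$, its pattern is supported in $Q_{2L}(x)$. By (C.2) there are at most $\mu^4\epsilon\,\ell'^{\,d}u'^{\,d}$ such patterns. By Lemma A.1(c), the terms with a given pattern have total norm at most $C\epsilon u^{-\alpha}$. Hence
$$\tau\sum_{S\cap Q_L(x)\neq\emptyset}\|W_S\|\le\frac{C\mu^{4\alpha+4}}{v}\,\Gamma_2(u',\ell')\le C\mu^{-6}.\qquad∎$$

**A path of slow parameters.** Put
$$\kappa=\frac{\alpha-d}{\alpha+d},\qquad \omega=d+1-\frac{(\alpha-d)^2}{\alpha+d},$$
and consider the curve $(u,\ell)=(R\xi^\kappa,R\xi)$ for $1\le\xi\le R^{1/\kappa}$. On this curve $\epsilon u^d\le1$, and substitution gives
$$\Gamma_1=\Gamma_2=\epsilon R^{1-\alpha}\xi^\omega\le\epsilon R^{1-\alpha}\max(1,R^{\omega/\kappa})=\epsilon^\theta.$$
The last equality uses $\alpha-1-\omega/\kappa=2\alpha(\alpha-2d-1)/(\alpha-d)$.

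Parts (a) and (b) show that $(R,R)$ is slow. We then increase $\xi$ by factors of at most $\mu^4$, each time applying (b) and then (c). This is allowed because $\Gamma_1$ is nondecreasing in $u$. We arrive at $(R^2,R^{1+1/\kappa})$, and $R^{1+1/\kappa}\le R^4\le\ell_0$.

Next we raise $u$ to $(2L_0)^n$ using (c), since $\Gamma_2$ decreases in $u$. Finally we raise $\ell$ to $n\ell_0$ using (b), since $\Gamma_1$ decreases in $\ell$ and is independent of $u\ge R^2$.

The number of steps is bounded independently of $\epsilon$, so the polylogarithmic factors accumulate only boundedly many times. Thus $((2L_0)^n,n\ell_0)$ is slow. By concatenation, its class has the cone
$$\big(\tau_0,\ (L_0/\mu+\ell_0)\,\mathrm{polylog}\big),$$
and hence the cone $(\tau_0,L_0/4)$.

**Undoing the rotation.** Let $H^{\rm in}$ be the restriction of $H$ to $Q$. Its normal form $K$ from Proposition B.1 belongs to the class just treated.

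Let $y\in Q$ satisfy $|y-z|>L_0-\ell_0$, and conjugate $[P_z^{H^{\rm in}}(s),P'_y]$ by $e^T$. Replace the rotated Hamiltonian by $K$, and replace the rotated Pauli operators by their local approximants. Since $\tau_0\le L_0^2$, this costs at most $CL_0^{d+2}\mu^{-p}$. The approximants are more than $L_0/4$ apart, so their commutator under $K$ is $O(\epsilon^\infty)$ by (A.3) and (A.4). Therefore
$$\|[P_z^{H^{\rm in}}(s),P'_y]\|\le CL_0^{d+2}\mu^{-p}\qquad(|s|\le\tau_0).$$
The terms of $H$ that cross the boundary of $Q$ have total norm at most $CL_0^d$, and they meet $Q$ only in such sites $y$. Duhamel's identity and (A.3) give
$$\|P_z^H(s)-P_z^{H^{\rm in}}(s)\|\le CL_0^{3d+4}\mu^{-p}\le\chi_0/2 .$$
This proves the case $k=0$.

### C.3 Proof of Proposition C.2: the inductive step

Assume the claim at level $k$, and let $z$ and $H$ satisfy its hypotheses at level $k+1$. Let $W$ consist of the terms that meet $Q_{L_{k+1}}(z)$ and have diameter greater than $\ell_k$, and put $H'=H-W$. Write $\tau_*=L_{k+1}/v_0$. By (A.2) and (C.1),
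$$4\tau_*\sum_S\|W_S\|\le CL_{k+1}^{d+1}L_k^a\,\ell_k^{d-\alpha}\le1.\tag{C.4}$$
To apply Lemma A.3 we need a light cone for $H'$. We obtain it from an iterated Duhamel expansion through concentric shells, in the spirit of [1,22].

Let $A_0$ be supported in $Q_\rho(z)$ with $\|A_0\|\le1$, and let $0\le t\le\tau_*$. Put $\rho_i=\rho+i(L_k+2\ell_k)$ for $i\le N$, and assume $\rho_N+\ell_k\le L_{k+1}$. Let $H_i$ be the restriction of $H'$ to $Q_{\rho_i}(z)$, and let $\partial_i$ be the sum of the terms of $H'$ that cross its boundary. Define
$$A_i=\big[\partial_i,A_{i-1}^{H_i}(s_i)\big].$$
This operator is supported in $Q_{\rho_i+\ell_k}(z)$. Applying Duhamel's identity $N$ times produces terms supported in $Q_{\rho_N}(z)$ and one remainder. Hence
$$D_{Q_{\rho_N}(z)}(A_0^{H'}(t))\le2\int_{s_i\ge0,\ \sum_i s_i\le t}\|A_N\|\,ds_1\cdots ds_N .$$

With $M=CL_{k+1}^{2d}$, we always have $\|A_i\|\le M\|A_{i-1}\|$. Now consider the shell
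$$\Sigma_i=\{x:\ \rho_i-\ell_k<|x-z|\le\rho_i\}.$$
It contains every site of $Q_{\rho_i}(z)$ on which $\partial_i$ acts. For $x\in\Sigma_i$, the cube $Q_{L_k}(x)$ is disjoint from the support of $A_{i-1}$. If $x$ is $k$-good and $s_i\le\tau_k$, the induction hypothesis gives
$$\big\|[P_x^{H_i}(-s_i),A_{i-1}]\big\|\le2\chi_k\|A_{i-1}\|.$$
So by (A.3), $\|A_i\|\le M\chi_k\|A_{i-1}\|$ whenever $s_i\le\tau_k$ and $\Sigma_i$ contains no $k$-bad site.

At most five shells contain a $k$-bad site, and at most $t/\tau_k$ of the times $s_i$ exceed $\tau_k$. Also
$$M\tau_*\le L_k^{4d+4}\le\chi_k^{-\sigma_k},\qquad \sigma_k:=2^{-k}/8.$$
It follows that
$$D_{Q_{\rho_N}(z)}(A_0^{H'}(t))\le2\,\chi_k^{(1-\sigma_k)N-5-t/\tau_k}.$$

Choose $N=\lceil(t/\tau_k+9)/(1-\sigma_k)\rceil$, so that $N\le(1+2\sigma_k)t/\tau_k+12$. The right side is then at most $2\chi_k^4$. Moreover $\rho_N+\ell_k\le\rho+\bar vt+b$, where
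$$\bar v=(1+2\sigma_k)(1+2L_k^{-2a})\,v_k,\qquad b=13L_k .$$
Negative times are identical. This establishes hypothesis (ii) of Lemma A.3 with $L=L_{k+1}$ and $\chi=2\chi_k^4$.

Set $m=\lceil\log_2\chi_k^{-4}\rceil$ and $v_{k+1}=\bar v/(1-L_k^{-a/2})$. Since $2^k$ is bounded by a fixed power of $\log L_k$, we have $m(b+\ell_{k+1})\le L_k^{1+a/2}$, uniformly in $k$. Hence $\bar v\tau_{k+1}+m(b+\ell_{k+1})\le L_{k+1}$. Lemma A.3 and (C.4) now give
$$D_{Q_{L_{k+1}}(z)}(P_z(s))\le10\chi_k^4\le\chi_{k+1}\qquad(|s|\le\tau_{k+1}).$$
Finally, $\prod_k(1+2\sigma_k)\le e^{1/2}$, and the product of the other factors in $v_{k+1}/v_k$ tends to one as $\epsilon\to0$. So $v_k\le2v_0$ for all $k$. ∎

## Appendix D. Non-resonance at all scales

### D.1 Disordered potentials

**Lemma D.1.** Let $\mathcal F$ be a finite deterministic family of nonzero patterns, each with at most $n$ nonzero entries. Let $\mathcal N$ be the number of resonant members. For every $j\in\mathbb N$,
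$$\mathbb E\,\mathcal N^j\le C_j(1+\delta|\mathcal F|)^j.$$

*Proof.* Expand $\mathcal N^j$ as a sum over $j$-tuples of patterns. If a tuple has rank $m$, select $m$ linearly independent members $\nu_i$. They have an $m\times m$ minor of absolute value at least one. Conditionally on the fields outside this minor, the vector $(\nu_i\cdot h)_i$ has density at most $C^m$. The tuple is therefore resonant with probability at most $(C\delta)^m$.

The independent members can be chosen in at most $2^j|\mathcal F|^m$ ways. Every other member is supported in the union of their supports, which leaves at most $3^{nj}$ choices for it. Sum over $m\le j$. ∎

**Proposition D.2.** Every site is $k$-bad with probability at most $L_k^{-5d}$.

*Proof.* It suffices to check (C.2) for integers $L\le2L_0$ and $u\le(2L_0)^n$. By Lemma A.1(b), the relevant family has $|\mathcal F|\le L^du^d\,\mathrm{polylog}$. Lemma D.1 and Markov's inequality bound the failure probability by $C_j(\mu^{-2}\,\mathrm{polylog})^j$. The number of triples $(x,L,u)$ is at most a fixed power of $1/\epsilon$. Taking $j$ large proves the case $k=0$.

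Whether $z$ is $k$-good depends only on the fields in $Q_{2L_k}(z)$. So these events are independent for sites more than $4L_k$ apart. By induction, a site is $(k+1)$-bad with probability at most
$$(3L_{k+1})^{2d}L_k^{-10d}\le L_{k+1}^{-5d}.\qquad∎$$

### D.2 Proof of Theorem 3.2

The cube $Q_{2L_{k+2}}$ contains a $k$-bad site with probability at most $CL_{k+2}^dL_k^{-5d}\le L_{k+2}^{-3d}$. Take $C_0$ with $\epsilon^{-C_0}=L_1$. Outside an event of probability at most $r_1^{-d}$, this cube contains no $k$-bad site for any $k$ with $L_{k+2}>r_1$. The event does not depend on $V$.

Given $r\ge r_1$, choose $k$ with $L_{k+1}\le r<L_{k+2}$. Let $W$ consist of the terms meeting $Q_{2r}$ with diameter greater than $\ell_k$. Since $\ell_k\ge r^{1-4a}$, (A.2) gives
$$\|W\|\le Cr^{d+(1-4a)(d-\alpha)}.$$
Proposition C.2 applies to $H-W$ at every site of $Q_{2r-L_k}$. Use Lemma A.2 with $X=Q_r$ and $N=\lfloor r/L_k\rfloor$. It covers all times up to
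$$N\tau_k\ge\frac{r}{4v_0}\ge t:=\frac{r}{\epsilon^{\theta-\eta}}.$$
Restoring $W$ by Duhamel's identity, and using $t\le r^{1+a}$ and $\chi_k\le r^{-\beta/2}$, we find
$$\mathcal C_H(r,t)\le Cr^{d+1}\chi_k+4t\|W\|\le Cr^{2d+1-\alpha+4a\alpha}\le r^{2d+1-\alpha+\eta}.$$
Letting $r_1\to\infty$ gives the almost sure statement. ∎

**Remark D.3.** Choose $N_0=N_0(d,\alpha,\eta)$ with $\epsilon^{N_0}\le\mu^{-p}$. The theorem remains true if we add to $H$ a term $\epsilon^{N_0}V'$, with no restriction on the size of supports, provided that
$$\sup_x\sum_{S\ni x,\ \operatorname{diam}S\ge\ell}\|V'_S\|\le g(1+\ell)^{d-\alpha}\qquad(\ell\ge0).$$
Inside the initial cube this term has norm at most $CL_0^d\mu^{-p}$, so it is absorbed in the error of Proposition B.1(ii). Everywhere else we used only the tail bound (A.2). For the perturbations $\sum_r\epsilon^rV_r$ of [1], the terms with $r\le N_0$ are admissible and the others form such a $V'$.

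## Appendix E. A ballistic channel of resonant pairs

This appendix proves Theorem 3.3. The chain below is disordered, but it carries a current at one special energy, like the random dimer model [23].

### E.1 The interaction

Let $R=\lceil\epsilon^{-1/2d}\rceil$, and tile $\mathbb Z\times\{0,\dots,R-1\}^{d-1}$ by consecutive cubes of side $R$. Call a cube *occupied* if it contains distinct sites with $|h_x-h_y|\le\epsilon$.

Divide a fixed interval of probability at least $1/2$ into pieces of length at most $\epsilon$. The Cauchy-Schwarz inequality then gives $\mathbb P(|h_x-h_y|\le\epsilon)\ge c\epsilon$. So the number of such pairs in a cube has mean at least $c$. By Lemma D.1 with $\delta=\epsilon$, its second moment is at most $C$. Cubes are therefore occupied independently, with a probability $\varrho\ge c$.

Number the occupied cubes in order by $j\in\mathbb Z$, and choose a pair $(x_j,y_j)$ in each. Let $G_j\ge1$ be the gap from cube $j$ to cube $j+1$, in units of $R$. Apart from the gap at the origin, the $G_j$ are independent geometric variables of mean $1/\varrho$. Put $\gamma=\epsilon(2R)^{-\alpha}$, $g_j=\gamma G_j^{-\alpha}$, and
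$$\epsilon V=\sum_j\Big[(h_{x_j}-h_{y_j})Z_{y_j}+g_jX_{x_j}X_{y_j}+g_jZ_{x_j}Z_{x_{j+1}}\Big].$$
This interaction is admissible, because $|x_j-y_j|\le R$ and $|x_j-x_{j+1}|\le2G_jR$.

All spins outside the pairs decouple, and each $Z_{x_j}Z_{y_j}$ is conserved. We work in the sector where all these products equal $-1$. There the fields on each pair cancel.

The operators $\tilde X_j=X_{x_j}X_{y_j}$ and $\tilde Z_j=Z_{x_j}$ preserve the sector and obey the Pauli algebra. The Hamiltonian becomes the Ising chain $\sum_jg_j(\tilde X_j+\tilde Z_j\tilde Z_{j+1})$. On a finite segment, define Majorana operators [24]
$$c_{2j-1}=\tilde Z_j\prod_{i<j}\tilde X_i,\qquad c_{2j}=\tilde Y_j\prod_{i<j}\tilde X_i.$$
The chain equals $i\sum_mt_mc_mc_{m+1}$, with $t_{2j-1}=t_{2j}=g_j$. For a real vector $f$, the operator $c(f)=\sum_mf_mc_m$ evolves into $c(e^{sM}f)$, where $M$ is the real antisymmetric matrix
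$$(Mf)_m=2(t_{m-1}f_{m-1}-t_mf_{m+1}).$$

Define $\psi_{2j-1}=1$ and $\psi_{2j}=G_j^\alpha$. Then
$$t_m\psi_m\psi_{m+1}=\gamma\quad\text{for all }m.\tag{E.1}$$
By the law of large numbers, almost surely $|x_j|/|j|\to R/\varrho$, and $\sum_{|m|\le5N}\psi_m^2\le CN$ for large $N$. The constant is independent of $\epsilon$.

### E.2 The velocity

Fix $v>v(H)$. For large $N$, let $\Lambda$ consist of all cubes from occupied cube $-3N$ to occupied cube $3N$. Set
$$r=0.6\,NR/\varrho,\qquad T=0.6\,NR/v\le r/v .$$
Let $\Pi_{\rm in}$ and $\Pi_{\rm out}$ project onto the indices $|m|\le N$ and $|m|\ge3N$. The corresponding pairs lie inside $Q_r$ and outside $Q_{2r}$, respectively.

We first claim that
$$\sup_{|s|\le T}\|\Pi_{\rm in}e^{sM}\Pi_{\rm out}\|\le\mathcal C_H(r,r/v)=o(1)\qquad(N\to\infty).\tag{E.2}$$
Let $a$ be a unit vector on the inner indices, and $b$ a unit vector on one of the two outer intervals. Choose a unit vector $a'$ on the inner indices, orthogonal to $a$ and $e^{-sM}b$. Choose a unit vector $b'$ on the same outer interval as $b$, orthogonal to $b$, $e^{sM}a$ and $e^{sM}a'$.

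The Jordan-Wigner strings cancel in $A=c(a)c(a')$ and $B=c(b)c(b')$. These are therefore unitaries supported in $Q_r$ and outside $Q_{2r}$. The anticommutation relations show that, in our sector,
$$\|[A(s),B]\|=2|\langle b,e^{sM}a\rangle|.$$
Adding the contributions of the two outer intervals proves (E.2).

Let $\varphi_m$ equal one for $|m|\le3N+1$, decrease linearly to zero at $|m|=4N+1$, and vanish beyond. Put $f=\varphi\psi$ and $f(s)=e^{sM}f$. By (E.1),
$$(Mf)_m=\frac{2\gamma}{\psi_m}(\varphi_{m-1}-\varphi_{m+1}).$$
Thus $Mf=\Pi_{\rm out}Mf$, and $\|Mf\|\le C\gamma N^{-1/2}$ because $\psi_m\ge1$. Integrating in time and using (E.2) gives, for $0\le s\le T$,
$$\|\Pi_{\rm in}(f(s)-\psi)\|\le o(1)\,T\gamma N^{-1/2}=o(\sqrt N).\tag{E.3}$$

Finally, let $\phi_m$ equal zero for $m\le-N$, equal one for $m\ge N$, and be linear in between. Summation by parts gives
$$\frac{d}{ds}\sum_m\phi_mf_m(s)^2=\frac1{2N}\sum_{m=-N}^{N-1}4t_mf_m(s)f_{m+1}(s)=4\gamma+o(1).$$
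The last step uses (E.1), (E.3), $t_m\le\gamma$ and the Cauchy-Schwarz inequality.

The sum being differentiated always lies between zero and $\|f\|^2\le CN$. Hence $(4\gamma-o(1))T\le CN$. Letting $N\to\infty$ gives
$$v\ge c\gamma R\ge c\,\epsilon^{1+\frac{\alpha-1}{2d}}.$$
This holds for every $v>v(H)$, which proves Theorem 3.3. ∎

## References

1. B. T. McDonough, M. Lemm and A. Lucas, *Non-perturbatively slow spread of quantum correlations in non-resonant systems*, arXiv:2510.11831.
2. P. W. Anderson, Phys. Rev. **109**, 1492 (1958).
3. J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983).
4. W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).
5. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).
6. W. De Roeck, F. Huveneers, B. Meeus and O. A. Prośniak, Physica A **631**, 129245 (2023).
7. W. De Roeck, L. Giacomin, F. Huveneers and O. Prośniak, arXiv:2408.04338.
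8. Y. Sun, *Slow information spreading in quasi-periodic quantum spin chains*, arXiv:2611.34827.
9. C.-F. Chen and A. Lucas, Phys. Rev. Lett. **123**, 250605 (2019).
10. T. Kuwahara and K. Saito, Phys. Rev. X **10**, 031010 (2020).
11. M. C. Tran, A. Y. Guo, C. L. Baldwin, A. Ehrenberg, A. V. Gorshkov and A. Lucas, Phys. Rev. Lett. **127**, 160401 (2021).
12. Z. Wang and K. R. A. Hazzard, PRX Quantum **1**, 010303 (2020).
13. M. Lemm and T. Wessel, *Enhanced Lieb-Robinson bounds for commuting long-range interactions*, J. Math. Phys. **66** (2025).
14. A. L. Burin, arXiv:cond-mat/0611387.
15. N. Y. Yao et al., Phys. Rev. Lett. **113**, 243002 (2014).
16. D. B. Gutman et al., *Energy transport in the Anderson insulator*, arXiv:1512.06705.
17. S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).
18. W. De Roeck and F. Huveneers, Commun. Math. Phys. **332**, 1017 (2014).
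19. L. Shou, A. Le, T. Upadhyaya, T. C. Mooney and A. V. Gorshkov, *Optimal Frobenius light cones for power-law systems in any dimension*, arXiv:2611.18829.
20. H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989).
21. S. Bravyi, M. B. Hastings and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006).
22. C.-F. Chen and A. Lucas, Commun. Math. Phys. **385**, 1273 (2021).
23. D. H. Dunlap, H.-L. Wu and P. W. Phillips, Phys. Rev. Lett. **65**, 88 (1990).
24. E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961).
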